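\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Crit}{\operatorname{Crit}}

\title{Minimizer and Minimum of Multivariate Convex Functions:\\ Adaptivity, Its Exponential Price, and Uncertainty Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation and inference for the minimizer and minimum of a convex function on an arbitrary convex body in $\R^d$, observed in white noise. Procedures are compared, function by function, with two-point local minimax benchmarks. Cai, Chen and Zhu showed that these benchmarks are attainable when $d=1$. We show that they are attainable in every dimension, with no logarithmic loss and no smoothness or additivity assumption. Our estimators and confidence sets are within a factor $O(5^d)$ of the benchmarks at every function, and we prove that every procedure loses a factor $e^{cd}$ at some function. The price of adaptation is therefore $e^{\Theta(d)}$ for all four problems.

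We also obtain the uncertainty principle in every dimension; its two-sided form involves the volume of confidence sets for the minimizer. Finally, for regression on a grid, we show that the univariate adaptation theorem for confidence intervals for the minimum fails already when $d=2$.
\end{abstract}

\section{Introduction}

Finding the location and size of the extremum of a regression function is a classical problem, going back to \citet{KW}. For convex functions of one variable, \citet{CCZ} solved it in a strong sense: their estimators and confidence intervals are optimal up to a constant at each individual function. Their method repeatedly bisects an interval. With several variables, the best region over which to average is a convex body of unknown size, orientation and shape, and it is not clear that such a body can be found without losing a factor that grows as the noise decreases. This paper shows that it can, and determines how the loss depends on the dimension.

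Let $D\subset\R^d$ be a convex body. We observe
\begin{equation}\label{model}
dY(x)=f(x)\,dx+\e\,dW(x),\qquad x\in D,
\end{equation}
where $W$ is standard white noise and $\e>0$ is known. The function $f$ belongs to the class $\F$ of continuous convex functions on $D$ with a unique minimizer. The targets are the minimizer $Z(f)$ and the minimum $M(f)$.

\subsection{Function-specific Benchmarks and Uncertainty Principle}

We use the benchmarks of \citet{CCZ}, with Euclidean loss for the minimizer:
\[
R_z(\e;f)=\sup_{g\in\F}\inf_{\hat Z}\max_{u\in\{f,g\}}\E_u\|\hat Z-Z(u)\|,\qquad
R_m(\e;f)=\sup_{g\in\F}\inf_{\hat M}\max_{u\in\{f,g\}}\E_u|\hat M-M(u)|.
\]
Let $\mathcal I_{z,\alpha}(\mathcal G)$ and $\mathcal I_{m,\alpha}(\mathcal G)$ consist of the confidence sets for $Z$ and for $M$ with coverage at least $1-\alpha$ throughout $\mathcal G$. Write $L(CI)$ for the diameter of a set and $|CI|$ for its volume. For $s\in\{z,m\}$ put
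\[
L_{s,\alpha}(\e;f)=\sup_{g\in\F}\ \inf_{CI\in\mathcal I_{s,\alpha}(\{f,g\})}\E_fL(CI),\qquad
V_\alpha(\e;f)=\inf_{CI\in\mathcal I_{z,\alpha}(\F)}\E_f|CI| .
\]
For $d=1$, \citet{CCZ} proved the uncertainty principle $R_zR_m^2\asymp\e^2$. In dimension $d$ we prove, for every $f\in\F$,
\[
v_d\,R_z(\e;f)^d\,R_m(\e;f)^2\ge\Phi(-1/2)^{d+2}\e^2,\qquad
c_\alpha\e^2\le V_\alpha(\e;f)\,R_m(\e;f)^2\le C_\alpha^d\e^2,
\]
where $v_d$ is the volume of the unit ball. The first inequality has no converse when $d\ge2$.

\subsection{Adaptive Procedures and Their Price}

Define the prices of adaptation
\begin{gather*}
\Pi_z=\inf_{\hat Z}\sup_{f\in\F}\frac{\E_f\|\hat Z-Z(f)\|}{R_z(\e;f)},\qquad
\Pi_m=\inf_{\hat M}\sup_{f\in\F}\frac{\E_f|\hat M-M(f)|}{R_m(\e;f)},\\
\Pi_{s,\alpha}=\inf_{CI\in\mathcal I_{s,\alpha}(\F)}\sup_{f\in\F}\frac{\E_fL(CI)}{L_{s,\alpha}(\e;f)},\qquad s\in\{z,m\}.
\end{gather*}
The adaptation theorems of \citet{CCZ} for the white noise model say that these four numbers are bounded when $d=1$. Our main result, contained in Theorems \ref{thm:price}, \ref{thm:est} and \ref{thm:ci}, is that for every convex body $D$, every $\e>0$ and $0<\alpha<1/2$,
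\begin{equation}\label{main}
e^{cd}\ \le\ \Pi_z,\ \Pi_m,\ \Pi_{z,\alpha},\ \Pi_{m,\alpha}\ \le\ C_\alpha5^d .
\end{equation}
The upper bound holds for all $d\ge1$, and the lower bound for $d\ge d_\alpha$.

The procedure first selects a polytope by a tournament. The penalty in each comparison depends only on the relative position of the two competitors, so no factor $\log(1/\e)$ arises. A second sample then compares the average over the selected polytope with the averages over its half-size copies.

\subsection{Related Literature}

The local minimax framework is due to \citet{CL} and \citet{CLX}, who treated the value of a convex function at a point. The closest work to ours is \citet{CCZ}, from which we take the benchmarks, the water-filling quantities and the sample splitting. The dissertation of \citet{Chen} extends that theory to additive convex functions of several variables. We know of no earlier result of this kind for general multivariate convex functions. \citet{DMS} construct confidence bands for such functions that adapt to H\"older smoothness. In zeroth-order convex optimization the design is chosen sequentially and guarantees are worst-case; see \citet{Car} and, for the removal of logarithmic factors in one dimension, \citet{CRTA}.

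Several of our tools have precedents. Penalties that depend on scale appear in \citet{DS}. Our selection rule is in the spirit of the pairwise comparisons of \citet{GL} and \citet{BBS}. Bounding a convex function by averages whose bias has a known sign is the idea behind \citet{CLX}. The volume lower bound uses the argument of \citet{Pratt}. Lower bounds from two mixtures and polynomial approximation go back to \citet{LNS}, and the polynomial we use is an incomplete polynomial in the sense of \citet{Lor}.

\subsection{Organization of the Paper}

Section \ref{sec:bench} evaluates the benchmarks and states the uncertainty principle and the lower bound in \eqref{main}. Section \ref{sec:proc} constructs the procedures. Section \ref{sec:reg} concerns regression on a grid, and Section \ref{sec:disc} lists what remains open. All proofs are in the Appendix.

\subsection{Notation}

We write $\Phi$ for the standard normal cdf and $z_\alpha=\Phi^{-1}(1-\alpha)$. The norm of $L_2(D)$ is $\|\cdot\|_2$, and $\|X\|_{(p)}=(\E|X|^p)^{1/p}$ for a random variable $X$. For a symmetric convex body $S$, $\|\cdot\|_S$ is the norm with unit ball $S$. Sums and differences of sets are Minkowski sums and differences, so $K-K=\{x-y:x,y\in K\}$. Averages over a body $P$ are $\bar f(P)=|P|^{-1}\int_Pf$ and $\bar Y(P)=|P|^{-1}\int_PdY$. The letters $c,C$ denote positive absolute constants, and $c_\alpha,C_\alpha,d_\alpha$ depend on $\alpha$ only. Throughout, $0<\alpha<1/2$.

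\section{Benchmarks and Uncertainty Principle}\label{sec:bench}

\subsection{Water Filling}

For $f\in\F$ let $\rho_m(\e;f)$ be the solution $\rho>0$ of $\|(M(f)+\rho-f)_+\|_2=\e$, and set
\[
K(\e;f)=\{x\in D:f(x)\le M(f)+\rho_m(\e;f)\},\qquad
\rho_z(\e;f)=\max_{x\in K(\e;f)}\|x-Z(f)\|.
\]
These are the depth, the surface and the radius of a pool of water poured into the epigraph. We drop the arguments $f$ and $\e$ when they are clear.

\begin{prop}\label{prop:water}
Let $f\in\F$ and $r\ge1$.
\begin{enumerate}
\item[(a)] $\e^2\le\rho_m^2|K|\le\binom{d+2}{2}\e^2\le3d^2\e^2$.
\item[(b)] If $x\in D$ and $f(x)\le M+r\rho_m$, then $x\in Z+r(K-Z)$.
\item[(c)] $\rho_m(\e)\le\rho_m(r\e)\le r\rho_m(\e)$, $\ K(r\e)\subset Z+r(K(\e)-Z)$, and $|K(r\e)|\le3d^2r^2|K(\e)|$.
\end{enumerate}
\end{prop}

\begin{theorem}\label{thm:bench}
Let $b_\alpha=(1/2-\alpha)\min\{1,z_\alpha\}$. For every $f\in\F$ and $s\in\{z,m\}$,
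\[
\Phi(-1/2)\rho_s\le R_s\le8(d+1)\rho_s,\qquad
b_\alpha\rho_s\le L_{s,\alpha}\le C_\alpha d\,\rho_s,\qquad
V_\alpha\ge\Phi(z_\alpha-1)|K|.
\]
\end{theorem}

The gap between these bounds is only linear in $d$, which is essential for Theorem \ref{thm:price} below.

\subsection{Uncertainty Principle}

\begin{theorem}[Uncertainty Principle]\label{thm:up}
For every $f\in\F$,
\begin{gather}
v_dR_z^dR_m^2\ge\Phi(-1/2)^{d+2}\e^2,\qquad v_dL_{z,\alpha}^dL_{m,\alpha}^2\ge b_\alpha^{d+2}\e^2,\label{up1}\\
c_\alpha\e^2\le V_\alpha R_m^2\le C_\alpha^d\e^2,\qquad c_\alpha\e^2\le V_\alpha L_{m,\alpha}^2\le C_\alpha^d\e^2.\label{up2}
\end{gather}
If $d\ge2$, both products in \eqref{up1} are unbounded over $\F$.
\end{theorem}

For $d=1$ the first inequality in \eqref{up1} is the lower bound of \citet{CCZ}, with the same constant.

\subsection{Penalty for Dimension}

\begin{theorem}[Exponential price of adaptation]\label{thm:price}
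For $d\ge d_\alpha$, every convex body $D\subset\R^d$ and every $\e>0$, each of $\Pi_z,\Pi_m,\Pi_{z,\alpha},\Pi_{m,\alpha}$ is at least $e^{cd}$.
\end{theorem}

The proof uses functions that carry exponentially many steep ridges in random directions. On half of the relevant domain the ridges are negligible, so a statistician who knows their directions can avoid them. One who does not sees only their average, and two different minimizers and minima can be hidden behind almost the same average.

\section{Adaptive Procedures and Optimality}\label{sec:proc}

\subsection{The Construction}

\subsubsection{Sample Splitting}

Let $W'$ be an independent white noise and put $Y_1=Y+\e W'$ and $Y_2=Y-\e W'$. These are independent observations from \eqref{model} with noise level $\sqrt2\e$. The standard deviation of $\bar Y_i(P)$ is
\[
\sigma(P)=\sqrt2\,\e\,|P|^{-1/2}.
\]

\subsubsection{Localization}

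Let $\mathcal P$ be the countable family of $d$-dimensional polytopes in $D$ having at most $5^d$ vertices, all rational. For convex bodies $P$ and $B$ define
\[
\Delta(P,B)=1+\log\frac{|\conv(P\cup B)|}{\min\{|P|,|B|\}} .
\]
Let $a=C_0d^25^{d/2}$, where $C_0$ is the absolute constant of Lemma \ref{lem:noise}. For $P,B\in\mathcal P$ put
\[
\Gamma(P,B)=\bar Y_1(P)-\bar Y_1(B)+2a\,\Delta(P,B)\{\sigma(P)-\sigma(B)\},\qquad
\Crit(P)=\sup_{B\in\mathcal P}\Gamma(P,B).
\]
The statistic $\Gamma$ is antisymmetric, and a large value is evidence against $P$. Let $\hat B$ be the first polytope, in a fixed enumeration of $\mathcal P$, with
\[
\Crit(\hat B)\le\inf_{P\in\mathcal P}\Crit(P)+\e|D|^{-1/2}.
\]
The infimum is nonnegative, and the proof shows that it is almost surely finite.

\subsubsection{Estimation and Inference}

The estimators are
\[
\hat Z=\text{centroid of }\hat B,\qquad \hat M=\bar Y_2(\hat B).
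\]
For $x\in D$ let $P_x=(x+\hat B)/2$, and let $\hat s=\sigma(P_x)=2^{d/2}\sigma(\hat B)$. Given $\hat B$, the Gaussian process $x\mapsto\bar Y_2(P_x)$ has increments of variance $O(\|x-x'\|)$, and we use its continuous version. The confidence sets are
\begin{align*}
CI_{z,\alpha}&=\{x\in D:\ \bar Y_2(P_x)\le\hat M+2z_\alpha\hat s\},\\
CI_{m,\alpha}&=\Big[\,2\min_{x\in D}\bar Y_2(P_x)-\hat M-3z_{\alpha/2}\hat s,\ \ \hat M+z_{\alpha/2}\hat s\,\Big].
\end{align*}
An empty set has diameter zero. No correction for multiplicity is needed, because coverage involves only the single point $x=Z(f)$.

\subsection{Statistical Optimality}

Let $\lambda=66\cdot2^dd^2a$. Since $2\sqrt5<5$, we have $\lambda\le C5^d$.

\begin{theorem}[Estimation]\label{thm:est}
For every $d\ge1$ and $f\in\F$,
\[
\E_f\|\hat Z-Z(f)\|\le24\lambda\rho_z\le C5^dR_z(\e;f),\qquad
\E_f|\hat M-M(f)|\le11\lambda\rho_m\le C5^dR_m(\e;f).
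\]
\end{theorem}

\begin{theorem}[Confidence sets]\label{thm:ci}
For every $d\ge1$ and $s\in\{z,m\}$, we have $CI_{s,\alpha}\in\mathcal I_{s,\alpha}(\F)$ and
\[
\E_fL(CI_{s,\alpha})\le C_\alpha5^dL_{s,\alpha}(\e;f)\quad\text{for all }f\in\F.
\]
Moreover $\E_f|CI_{z,\alpha}|\le C_\alpha^d|K(\e;f)|$. Hence $(\E_f|CI_{z,\alpha}|)^{1/d}$ is within a dimension-free factor of the best possible value $V_\alpha(\e;f)^{1/d}$.
\end{theorem}

\begin{remark}
Neither the procedures nor the proofs of these two theorems use the Euclidean structure. The same $\hat Z$ and $CI_{z,\alpha}$ satisfy the same bounds when $\|\cdot\|$ is replaced, in both the loss and the benchmark, by any seminorm. In particular each coordinate of $Z(f)$ is estimated within a factor $C5^d$ of its own benchmark.
\end{remark}

\section{Nonparametric Regression}\label{sec:reg}

\citet[Theorem 4.4]{CCZ} show that, for regression on an equispaced univariate grid, a confidence interval for $M(f)$ can attain the two-point benchmark up to a constant. In contrast with the white noise results, this does not extend to two dimensions.

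After rescaling, take $D=[0,n]^2$ and observe $f(v)+\sigma\xi_v$ for $v\in\{0,\dots,n\}^2$, with independent standard normal $\xi_v$. Let $\tilde L_{m,\alpha,n}(\sigma;f)$ be defined like $L_{m,\alpha}$, for these observations.

\begin{theorem}\label{thm:grid}
Let $n$ be sufficiently large in terms of $\alpha$. For every confidence interval $CI$ for $M(f)$ with coverage $1-\alpha$ over $\F$, there is an $f\in\F$ with
\[
\tilde L_{m,\alpha,n}(\sigma;f)\le C_\alpha\sigma\qquad\text{and}\qquad\E_fL(CI)\ge c_\alpha\sigma\sqrt{\log n}.
\]
\end{theorem}

The reason is that a dip of $f$ between grid points may be ruled out by a single observation, whose position is hidden among order $n$ candidates.

\section{Discussion}\label{sec:disc}

In the white noise model, the two-point benchmarks describe the difficulty of each convex function in every fixed dimension, and the price of attaining them has logarithm of order $d$. Three questions remain open. We have not determined the base of the exponential in \eqref{main}, and our constant $c$ is very small. Our selection rule searches over all of $\mathcal P$ and, unlike the univariate algorithms of \citet{CCZ}, is not computationally efficient. Finally, Theorem \ref{thm:grid} concerns confidence intervals for the minimum, and we do not know whether point estimators can adapt on a multivariate grid.

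\appendix
\section{Proofs for the Benchmarks and the Uncertainty Principle}

We use two facts from convex geometry \citep{Sch}: mixed volumes are monotone under inclusion, and $|K-K|\le\binom{2d}{d}|K|\le4^d|K|$ (Rogers--Shephard).

\begin{proof}[Proof of Proposition \ref{prop:water}]
The function $(M+\rho_m-f)_+$ is at most $\rho_m$ and vanishes off $K$, which gives the first inequality in (a). By convexity it is at least $(1-t)\rho_m$ on $Z+t(K-Z)$ for $0\le t\le1$. Hence
\[
\e^2\ge\rho_m^2|K|\int_0^1(1-t)^2\,d\,t^{d-1}\,dt=\rho_m^2|K|\Big/\binom{d+2}{2}.
\]
For (b), convexity gives $Z+(x-Z)/r\in K$. For (c), the map $\rho\mapsto\|(M+\rho-f)_+\|_2$ is convex, increasing and zero at $0$. This gives the first claim, and the other two follow from (b) and (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bench}]
\emph{Two-point problems.} Let $T$ be $Z$ or $M$, let $\delta=\|T(f)-T(g)\|$, and let $r=\|f-g\|_2/\e$. The two risks of any estimator sum to at least $\delta\int\min(d\PP_f,d\PP_g)=2\delta\Phi(-r/2)$. The likelihood ratio rule has both risks equal to $\delta\Phi(-r/2)$, so this is the two-point minimax risk.

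By the Neyman--Pearson lemma, $\PP_g(A)\ge1-\alpha$ implies $\PP_f(A)\ge\Phi(z_\alpha-r)$, and equality is attained by some event $A$. Reporting the segment $[T(f),T(g)]$ on that event and $\{T(f)\}$ otherwise, we obtain
\begin{equation}\label{twopoint}
\delta\{\Phi(z_\alpha-r)-\alpha\}\le\inf_{CI}\E_fL(CI)\le\delta\,\Phi(z_\alpha-r),
\end{equation}
the infimum being over sets with coverage $1-\alpha$ at $f$ and $g$.

\emph{Lower bounds.} For $x\in K$ and $\eta>0$ let $g=\max\{f,M+\rho_m\}+\eta\|\cdot-x\|$. Then $g\in\F$, $Z(g)=x$, $M(g)=M+\rho_m$, and $\|g-f\|_2\to\e$ as $\eta\to0$. This gives the lower bound for $R_s$. It also shows that every $CI\in\mathcal I_{z,\alpha}(\F)$ satisfies $\PP_f(x\in CI)\ge\Phi(z_\alpha-1)$, and integrating over $x\in K$ bounds $V_\alpha$. For $L_{s,\alpha}$, use the same functions with $\e$ replaced by $r_0\e$, where $r_0=\min\{1,z_\alpha\}$, together with \eqref{twopoint} and $\rho_s(r_0\e)\ge r_0\rho_s(\e)$.

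\emph{Upper bounds.} Suppose $g\in\F$ and $\|g-f\|_2\le\e$. Then $|\bar f(P)-\bar g(P)|\le\e|P|^{-1/2}$ for every body $P\subset D$, so
\[
M(g)\le\bar g(K)\le M+2\rho_m.
\]
Let $\gamma=1/(d+1)$ and $K'=\gamma Z(g)+(1-\gamma)K$. Since $|K'|\ge|K|/e$ and $g$ is convex,
\[
M\le\bar f(K')\le\bar g(K')+2\rho_m\le\gamma M(g)+(1-\gamma)(M+2\rho_m)+2\rho_m\le M+4\rho_m .
\]
This chain gives $M-M(g)\le4(d+1)\rho_m$. By Jensen's inequality and Proposition \ref{prop:water}(b), it also places the centroid $x'$ of $K'$ in $Z+4(K-Z)$. If $x_0$ is the centroid of $K$, then $Z(g)-Z=(d+1)(x'-Z)-d(x_0-Z)$, which has norm at most $8(d+1)\rho_z$.

For general $r$, Proposition \ref{prop:water}(c) now gives $\delta\le8(d+1)\max\{1,r\}\rho_s$. Insert this in the two-point bounds, and note that $\max\{1,r\}\Phi(-r/2)\le1$ and $\max\{1,r\}\Phi(z_\alpha-r)\le C_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
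We have $|K|\le v_d\rho_z^d$. So \eqref{up1} and the lower bounds in \eqref{up2} follow from Proposition \ref{prop:water}(a) and Theorem \ref{thm:bench}. The upper bounds follow from the same two results and from $V_\alpha\le C_\alpha^d|K|$, which is part of Theorem \ref{thm:ci}.

For the last claim, fix an interior point $x^\circ$ and let $f_t(x)=\|x-x^\circ\|+t|x_1-x_1^\circ|$. As $t\to\infty$, $\|(u-f_t)_+\|_2\to0$ for each fixed $u$, so $\rho_m\to\infty$. Then $K$ eventually contains $D\cap\{x_1=x_1^\circ\}$, and $\rho_z$ stays bounded away from zero.
\end{proof}

\section{Proofs for the Adaptive Procedures}

\subsection{A Uniform Bound on the Noise}

We use two facts about a separable centered Gaussian process $(X_t)$ \citep[Chapter 2]{GN}. Dudley's bound states that $\E\sup|X_t|\le\E|X_{t_0}|+C\int_0^\infty\sqrt{\log\mathcal N(u)}\,du$, where $\mathcal N(u)$ is the covering number in the $L_2$ metric. Borell's inequality states that, if all variances are at most $1$, then $\sup|X_t|$ exceeds its mean by $x$ with probability at most $e^{-x^2/2}$.

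\begin{lemma}\label{lem:noise}
There is an absolute constant $C_0\ge8$ with the following property. Let $B$ be a convex body, $Q$ a compact convex set, and $\mathcal Q$ a countable family of convex bodies in $D$ of the form $Q+\conv\{x_1,\dots,x_N\}$. With $a_N=C_0d^2\sqrt N$, the variable
\[
\Xi=\sup_{P\in\mathcal Q}\Big(\frac{|W(P)|}{|P|}-\frac{a_N\Delta(P,B)}{|P|^{1/2}}\Big)_+
\]
satisfies $\|\Xi\|_{(2d)}\le|B|^{-1/2}$.
\end{lemma}

\begin{proof}
Split $\mathcal Q$ into classes $\mathcal Q_{k,l}$ according to $k=\lfloor\Delta(P,B)\rfloor\ge1$ and $l=\lfloor\log(|P|/|B|)\rfloor\in[-k,k-1]$. Fix a nonempty class and put $v=e^{l+1}|B|$, so that $v/e\le|P|\le v$ on it.

\emph{A common container.} Let $P\in\mathcal Q_{k,l}$ and $A=\conv(P\cup B)$, so that $|A|\le e^k|B|$. Fix a direction. Let $w_A,w_B$ be the widths in that direction, and $\mu$ the largest volume of a section of $A$ orthogonal to it. The body $A$ contains two cones over that section, so $|A|\ge w_A\mu/d$, while $|B|\le w_B\mu$. Hence $w_A\le de^kw_B$ in every direction, that is,
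\[
A-A\subset S:=de^k(B-B).
\]
Thus, for a fixed $b_0\in B$, all members of the class lie in $b_0+S$. Also $|S|/v\le(4de^k)^de^k$.

\emph{Entropy.} For $0<u\le1$ let $\gamma=u^2v/(8d|S|)$. Since $v\le e|S|$, we have $2d\gamma\le1$. Cover $b_0+S$ by at most $(3/\gamma)^d$ translates of $\gamma S$. Fix $q\in Q$, and group the bodies according to which translates contain the points $q+x_1,\dots,q+x_N$. If $P,P'$ are in the same group, then $P'\subset P+2\gamma S$ and $P\subset P'+2\gamma S$. By monotonicity of mixed volumes,
\[
|P+2\gamma S|-|P|\le\{(1+2\gamma)^d-1\}|S|\le4d\gamma|S|.
\]
So $\E(W(P)-W(P'))^2=|P\triangle P'|\le u^2v$. The logarithm of the number of groups is at most $dN\log(3/\gamma)\le CNd^3(k+\log(1/u))$.

\emph{Summation.} By Dudley's bound, $G_{k,l}=\sup_{\mathcal Q_{k,l}}|W(P)|\,|P|^{-1/2}$ has mean at most $C\sqrt{Nd^3k}$. This is at most $a_Nk/2$ if $C_0$ is large. Borell's inequality and $a_N\ge4d$ give
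\[
\E(G_{k,l}-a_Nk)_+^{2d}\le e^{-a_N^2k^2/8}\int_0^\infty2d\,t^{2d-1}e^{-a_Nkt/2}\,dt\le e^{-a_N^2k^2/8}.
\]
On the class, $|P|^{-1/2}\le e^{k/2}|B|^{-1/2}$. Therefore
\[
\E\Xi^{2d}\le|B|^{-d}\sum_{k\ge1}2k\,e^{dk-a_N^2k^2/8}\le|B|^{-d}.\qedhere
\]
\end{proof}

\subsection{The Selected Polytope}

Fix $f\in\F$ and write
\[
h=\rho_m(\lambda\e;f),\qquad K_\lambda=K(\lambda\e;f),\qquad S=K_\lambda-K_\lambda,\qquad b(P)=\bar f(P)-M\ge0.
\]
Proposition \ref{prop:water}(c) gives $h\le\lambda\rho_m$ and $S\subset\lambda(K-K)$. By Jensen's inequality and Proposition \ref{prop:water}(b), the centroid $x_P$ of any convex body $P\subset D$ satisfies
\begin{equation}\label{centroid}
\|x_P-Z\|_S\le1+b(P)/h .
\end{equation}

\begin{lemma}\label{lem:oracle}
There is $B^*\in\mathcal P$ with $b(B^*)\le h$ such that $\sigma^*=\sigma(B^*)$ satisfies
\begin{equation}\label{sigmastar}
\frac{h}{2d\lambda}\le\sigma^*\le\frac{h}{33d^2a},
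\end{equation}
and such that, for every convex body $P\subset D$,
\begin{equation}\label{Delta}
\Delta(P,B^*)\le7d^2+d\log\Big(1+\frac{b(P)}h\Big)+2\log_+\frac{\sigma(P)}{\sigma^*}.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_{K_\lambda}|K_\lambda\cap(2x-K_\lambda)|\,dx=2^{-d}|K_\lambda|^2$. So $K_\lambda$ contains a centrally symmetric body $K_0$ of volume at least $2^{-d}|K_\lambda|$. A maximal $1/2$-separated subset of $K_0$, in the norm defined by $K_0$, has at most $5^d$ points. Its convex hull contains the concentric half-size copy of $K_0$, as one sees by comparing support functions. Moving the points slightly to rational points of $K_\lambda$ gives $B^*\in\mathcal P$ with
\[
B^*\subset K_\lambda,\qquad|B^*|\ge\tfrac12\,4^{-d}|K_\lambda|.
\]
Then $b(B^*)\le h$. Proposition \ref{prop:water}(a) at noise level $\lambda\e$ gives $h/(2d\lambda)\le\sigma^*\le2^{d+1}h/\lambda$, which is \eqref{sigmastar}.

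Let $y\in P$. The body $(y+P)/2$ lies in $P$ and has volume $2^{-d}|P|$, so $b((y+P)/2)\le2^db(P)$. Its centroid is $(y+x_P)/2$. Two applications of \eqref{centroid} give
\[
\|y-Z\|_S\le2\big(1+2^db(P)/h\big)+1+b(P)/h\le3\cdot2^d\big(1+b(P)/h\big).
\]
The same bound holds for $y\in B^*$. Moreover $|S|\le4^d|K_\lambda|\le2\cdot16^d|B^*|$. Now \eqref{Delta} follows from $1+d\log(3\cdot2^d)+\log(2\cdot16^d)\le7d^2$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $U(P)=b(P)+a\sigma(P)$. Then $\|U(\hat B)\|_{(2d)}\le11h$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:noise} with $Q=\{0\}$, $N=5^d$ and $B=B^*$. It gives $\Xi_1\ge0$ with $\|\Xi_1\|_{(2d)}\le\sigma^*$ and
\[
|\bar Y_1(P)-\bar f(P)|\le a\Delta(P,B^*)\sigma(P)+\Xi_1\quad\text{for all }P\in\mathcal P.
\]
Write $\Delta=\Delta(P,B^*)$. Use this bound at $P$ and at $B^*$, noting that $\Delta(B^*,B^*)=1\le\Delta$. We get
\[
\Gamma(P,B^*)\ge b(P)-h-2\Xi_1+a\Delta\{\sigma(P)-3\sigma^*\}.
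\]
If $\sigma(P)\ge6\sigma^*$, the last term is at least $a\sigma(P)/2$. Otherwise \eqref{Delta} gives $\Delta\le11d^2+d\,b(P)/h$, and by \eqref{sigmastar} the last term is at least $a\sigma(P)-h-b(P)/11$. In both cases
\begin{equation}\label{game}
\Gamma(P,B^*)\ge\tfrac12U(P)-2h-2\Xi_1 .
\end{equation}
By antisymmetry, \eqref{game} implies $\Crit(B^*)\le2h+2\Xi_1$. Since $\e|D|^{-1/2}\le\rho_m\le h$, it follows that
\[
\Gamma(\hat B,B^*)\le\Crit(\hat B)\le3h+2\Xi_1.
\]
Applying \eqref{game} to $P=\hat B$ gives $U(\hat B)\le10h+8\Xi_1$. Finally, $\|\Xi_1\|_{(2d)}\le h/33$.
\end{proof}

\subsection{Risk and Coverage}

\begin{proof}[Proof of Theorem \ref{thm:est}]
By \eqref{centroid} and Lemma \ref{lem:select}, $\E\|\hat Z-Z\|_S\le12$. Every vector in $S$ has Euclidean norm at most $2\lambda\rho_z$, which proves the first bound. Since $Y_2$ is independent of $\hat B$,
\[
\E|\hat M-M|\le\E\{b(\hat B)+\sigma(\hat B)\}\le11h\le11\lambda\rho_m.
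\]
Theorem \ref{thm:bench} converts these into bounds by the benchmarks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
\emph{Coverage.} Condition on $Y_1$. Convexity gives
\[
2\bar f(P_Z)-\bar f(\hat B)\le M\le\bar f(\hat B).
\]
Thus $\bar Y_2(P_Z)-\hat M$ is Gaussian with nonpositive mean and standard deviation at most $2\hat s$, so $CI_{z,\alpha}$ has coverage $1-\alpha$. Likewise $2\bar Y_2(P_Z)-\hat M$ has mean at most $M$ and standard deviation at most $3\hat s$, while $\hat M$ has mean at least $M$ and standard deviation at most $\hat s$. So each endpoint of $CI_{m,\alpha}$ fails with probability at most $\alpha/2$.

\emph{A bound uniform in $x$.} Let $H=h+U(\hat B)$ and $a_1=C_0d^2$. Then $\|H\|_{(2d)}\le12h$ and
\[
\hat s\le a_1\hat s\le(2/5)^{d/2}H.
\]
Conditionally on $Y_1$, apply Lemma \ref{lem:noise} with $Q=\hat B/2$, $N=1$ and $B=B^*$. For $x$ in a countable dense subset of $D$, and then for all $x\in D$ by continuity,
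\[
|\bar Y_2(P_x)-\bar f(P_x)|\le a_1\hat s\,\Delta(P_x,B^*)+\Xi_2,\qquad\|\Xi_2\|_{(2d)}\le\sigma^*\le h.
\]
In \eqref{Delta} use $1+b/h\le(H/h)(1+b/H)$, $\ \hat s/\sigma^*\le2d\lambda H/h$ and $\log\lambda\le Cd$. This gives
\[
\Delta(P_x,B^*)\le Cd^2H/h+d\,b(P_x)/H.
\]
For all integers $d\ge1$ we have $d(2/5)^{d/2}\le4/5$ and $d^2(2/5)^{d/2}\le C$. Hence
\[
a_1\hat s\,\Delta(P_x,B^*)\le CH^2/h+\tfrac45b(P_x).
\]
Put $G=CH^2/h+\Xi_2+|\hat M-M|$. We conclude that
\begin{equation}\label{uniform}
\bar Y_2(P_x)-\hat M\ge\tfrac15b(P_x)-G\quad\text{for all }x\in D.
\end{equation}
Here $\|G\|_{(d)}\le Ch$, because $\|H^2\|_{(d)}\le144h^2$ and $\|\hat M-M\|_{(d)}\le\|b(\hat B)\|_{(d)}+\sqrt d\,\|\sigma(\hat B)\|_{(d)}\le22h$.

\emph{Size.} By \eqref{uniform}, $L(CI_{m,\alpha})\le2G+4z_{\alpha/2}H$. Its mean is at most $C_\alpha h\le C_\alpha\lambda\rho_m$.

If $x\in CI_{z,\alpha}$, then \eqref{uniform} gives $b(P_x)\le5G+10z_\alpha H$. The centroid of $P_x$ is $(x+\hat Z)/2$, so by \eqref{centroid}
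\[
\|x-Z\|_S\le3+\frac{2b(P_x)+b(\hat B)}h\le R:=3+\frac{10G+(20z_\alpha+1)H}h .
\]
Thus $CI_{z,\alpha}\subset Z+RS$ with $\|R\|_{(d)}\le C_\alpha$. It follows that $\E L(CI_{z,\alpha})\le4C_\alpha\lambda\rho_z$. By Proposition \ref{prop:water}(c),
\[
\E|CI_{z,\alpha}|\le C_\alpha^d|S|\le C_\alpha^d\,4^d\cdot3d^2\lambda^2|K|.
\]
Since $\lambda\le C5^d$, Theorem \ref{thm:bench} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:price}}

The first lemma shows that an average of independent nonnegative functions can be indistinguishable from its mean, even when it is far from that mean in $L_2$.

\begin{lemma}\label{lem:sample}
Let $\varphi_1,\dots,\varphi_n$ be i.i.d.\ nonnegative random elements of an $L_2$ space, with mean $\mu$ and $\|\varphi_i\|\le R$. Let $\PP_u$ be the white noise law with drift $u$ and noise level $\e_0$. If $2R\le n\e_0$, then for every fixed $u$,
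\[
\mathrm{TV}\big(\E\,\PP_{u+n^{-1}\sum_i\varphi_i},\ \PP_{u+\mu}\big)\le\frac{R\|\mu\|}{2n\e_0^2}.
\]
\end{lemma}

\begin{proof}
Let $\psi_i=\varphi_i-\mu$, and replace the $\varphi_i$ by $\mu$ one at a time. By conditioning on the other terms and translating, each step costs at most $\mathrm{TV}(\E\PP_{\psi_1/n},\PP_0)\le\frac12\sqrt{\chi^2}$, where
\[
\chi^2=\E\exp\frac{\langle\psi_1,\psi_2\rangle}{n^2\e_0^2}-1\le\frac{\E\langle\psi_1,\psi_2\rangle^2}{n^4\e_0^4}.
\]
The inequality holds because the exponent is centered and bounded by $1$ in absolute value. Bounding a variance by a second moment twice, and then using $0\le\langle\varphi_1,\varphi_2\rangle\le R^2$, we get
\[
\E\langle\psi_1,\psi_2\rangle^2\le\E\langle\varphi_1,\varphi_2\rangle^2\le R^2\,\E\langle\varphi_1,\varphi_2\rangle=R^2\|\mu\|^2.
\]
Summing the $n$ steps proves the lemma.
\end{proof}

We first work on the cylinder $E_0=\{(t,y):0\le t\le1,\ y\in\R^{d-1},\ \|y\|\le1\}$ with its uniform probability measure. Let $\kappa$ be a large even integer, fixed independently of $d$, and let $d$ be large. All $o(1)$ terms refer to $d\to\infty$. Set
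\[
q=\frac{d-2}2,\quad k=\kappa q,\quad m=\Big\lfloor\frac q{20}\Big\rfloor,\quad w=\frac1{160e\kappa},\quad\e_0=e^{-wq/4},\quad\eta=\e_0^{2/3},\quad n=\lceil\kappa^{4q/5}\rceil.
\]

\medskip\noindent\emph{Step 1: approximating $1$ by high powers.} Let
\[
p(s)=s^k\sum_{i=0}^{m-1}\binom{k+i-1}{i}(1-s)^i=\sum_{j=k}^{k+m-1}\beta_js^j .
\]
For $s\in[0,1]$, $1-p(s)$ is the probability of at least $m$ failures in $k+m-1$ trials with success probability $s$. By a union bound it is at most $\{2ek(1-s)/m\}^m$. Since $k/m\le40\kappa$, this is at most $2^{-m}$ when $s\ge1-w$. The set $\{\|y\|^2<1-w\}$ has measure at most $e^{-wq}$. Hence
\begin{equation}\label{approx}
\int_{E_0}\{1-p(\|y\|^2)\}^2\le4^{-m}+e^{-wq}\le2e^{-wq}=o(\e_0^2).
\end{equation}
If $\kappa\ge160e$, the coefficients satisfy
\[
A:=\sum_j|\beta_j|\le2^m\binom{2k}{m}\le(160e\kappa)^{q/20}\le\kappa^{q/10}.
\]
Write $p=p_+-p_-$, separating the positive and negative coefficients.

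\medskip\noindent\emph{Step 2: random ridges.} Let $\theta$ be uniform on the unit sphere of $\R^{d-1}$, and let $y_0$ be a unit vector. Then $1-\langle y_0,\theta\rangle^2$ has the $\mathrm{Beta}(q,1/2)$ law. Since $2\le q\,\mathrm B(q,1/2)\le2q$ for $q\ge1$,
\begin{equation}\label{cap}
\frac{\tau^q}{2q}\le\PP\{1-\langle y_0,\theta\rangle^2\le\tau\}\le\tau^q,\qquad0<\tau\le1/2 .
\end{equation}
Let $c_j=\E\langle y_0,\theta\rangle^{2j}$. Taking $\tau=1/\kappa$ shows that, for $j\le2k$,
\[
c_j\ge(1-1/\kappa)^{2k}\kappa^{-q}/(2q)\ge1/T,\qquad\text{where }T=(32\kappa)^q.
\]

Put $u_0(t)=1/(1+t)$ and $u_1(t)=2/(2-t)$. For $\iota\in\{0,1\}$, draw $J$ independently of $\theta$ with $\PP(J=j)=|\beta_j|/A$, and let
\[
\varphi(t,y)=\frac A{c_J}\,\langle y,\theta\rangle^{2J}\times\begin{cases}u_{1-\iota}(t),&\beta_J>0,\\ u_\iota(t),&\beta_J<0.\end{cases}
\]
This function is convex, being the square of a nonnegative convex function divided by a positive affine function. With independent copies $\varphi_1,\dots,\varphi_n$, let $\pi_\iota$ be the law of
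\[
f=u_\iota+\frac1n\sum_{i=1}^n\varphi_i.
\]
Almost surely the directions $\theta_i$ span $\R^{d-1}$, and we restrict to this event. Then $f$ has a unique minimizer $(t_\iota,0)$ and minimum $M_\iota$, where
\[
t_0=1,\quad M_0=\tfrac12,\qquad t_1=0,\quad M_1=1.
\]

\medskip\noindent\emph{Step 3: the two mixtures are close.} The mean of $\varphi$ is
\[
\mu_\iota=u_{1-\iota}(t)\,p_+(\|y\|^2)+u_\iota(t)\,p_-(\|y\|^2).
\]
Therefore $(u_0+\mu_0)-(u_1+\mu_1)=(u_0-u_1)\{1-p(\|y\|^2)\}$, whose norm is $o(\e_0)$ by \eqref{approx}.

Next, $\|\mu_\iota\|\le2A$. Since $\int_{E_0}\langle y,\theta\rangle^{4j}\le c_j$, we also have $\|\varphi\|\le R:=2A\sqrt T$. Both $2R/(n\e_0)$ and $R\|\mu_\iota\|/(2n\e_0^2)$ are at most $4(6\kappa^{-1/10})^q$, which is $o(1)$ for large $\kappa$. By Lemma \ref{lem:sample}, the two mixtures at noise level $\e_0$ are at total variation distance $o(1)$.

\medskip\noindent\emph{Step 4: every realization is nearly flat on a large set.} Fix $\theta_1,\dots,\theta_n$. By \eqref{cap} and rotation invariance, the set of $y$ with $\langle y,\theta_i\rangle^2>1-\kappa^{-9/10}$ for some $i$ has measure at most $n\kappa^{-9q/10}\le1/2$. For all other $y$ and all $i$, if $\kappa$ is large,
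\[
\varphi_i(t,y)\le2AT(1-\kappa^{-9/10})^k\le2\big(32\kappa^{11/10}e^{-\kappa^{1/10}}\big)^q\le e^{-q}\le\eta .
\]
Also $|t-t_\iota|/4\le u_\iota(t)-M_\iota\le2|t-t_\iota|$. So $f\le M_\iota+3\eta$ on a set of measure at least $\eta/2$. Consequently
\begin{equation}\label{flat}
\|(M_\iota+5\eta-f)_+\|^2\ge2\eta^3\ge\e_0^2,\qquad\{f\le M_\iota+5\eta\}\subset\{|t-t_\iota|\le20\eta\}.
\end{equation}

\medskip\noindent\emph{Step 5: transfer to $D$.} For some $\ell>0$, $D$ contains a right circular cylinder $E$ of length $\ell$ and radius $\eta\ell$. Identify $E$ affinely with $E_0$. The prices are unchanged when all functions and $\e$ are multiplied by a common constant, so we may assume $\e=\e_0|E|^{1/2}$. The observation on $E$ is then equivalent to the model of Step 3.

All our functions $f$ are positive on $E$. They share an upper bound $b_1$ and a Lipschitz constant $L_1\ge1/\ell$ there. For $\Lambda>L_1$ define, on $D$,
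\[
\tilde f(x)=\min_{x'\in E}\{f(x')+L_1\|x-x'\|\},\qquad F=\max\{\tilde f,\ \Lambda\dist(\cdot,E)\}.
\]
Then $F\in\F$, $F=f$ on $E$, and $F$ has the same minimizer and minimum as $f$.

Off $E$, $F$ differs from the nonrandom function $\Lambda\dist(\cdot,E)$ by at most $b_1$, and only where $\dist(\cdot,E)\le b_1/(\Lambda-L_1)$. This difference tends to zero in $L_2$ as $\Lambda\to\infty$, uniformly in $f$. So for large $\Lambda$ the two mixtures on $D$ are still at total variation distance $o(1)$.

By \eqref{flat}, $\rho_m(\e;F)\le5\eta$. If $F(x)\le M_\iota+5\eta$, then $x$ is within $5\eta\ell$ of a point of $E$ at which $f\le M_\iota+5\eta$. Hence $\rho_z(\e;F)\le26\eta\ell$. Theorem \ref{thm:bench} now shows that, for every realization,
\[
R_m,\ L_{m,\alpha}\le C_\alpha d\eta,\qquad R_z,\ L_{z,\alpha}\le C_\alpha d\eta\ell .
\]

\medskip\noindent\emph{Step 6: conclusion.} The two priors give values of the target at distance $\delta=1/2$ for the minimum and $\delta=\ell$ for the minimizer. The two Bayes risks of any estimator sum to at least $(1-o(1))\delta$. Under the first mixture, any confidence set with coverage $1-\alpha$ over $\F$ contains both values with probability at least $1-2\alpha-o(1)$. So each of the four prices is at least
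\[
\frac{c_\alpha}{d\eta}=\frac{c_\alpha e^{wq/6}}d,
\]
and this exceeds $e^{wd/13}$ for $d\ge d_\alpha$. \qed

\section{Proof of Theorem \ref{thm:grid}}

By scaling, take $\sigma=1$. Let $\delta=(\frac12\log n)^{1/2}$ and $l_i(x,y)=2ix+(2n^2-i^2)y$ for $0\le i\le n$. Define
\[
g=\max\Big\{n\max_il_i+\delta(y-2),\ -2n^2(x+y)\Big\},\qquad f_j=\max\{g,\ nl_j\}\quad\Big(1\le j\le\frac{n-1}2\Big).
\]
We have $g(0,0)=0$, and at all other grid points $g$ equals the first expression in its definition. Since $l_j>0$ on $D\setminus\{0\}$, we have $f_j\in\F$ and $M(f_j)=0$. In contrast, $g(\delta/(2n^2),0)=-\delta$.

\emph{Values on the grid.} For $y\ge2$, clearly $g\ge nl_j$. For $y=0$ and $x\ge1$, $g=2n^2x-2\delta\ge nl_j$. For $y=1$,
\[
g(i,1)-nl_j(i,1)=n(i-j)^2-\delta.
\]
So $f_j$ and $g$ agree on the grid except at $(j,1)$, where $f_j=g+\delta$.

The $\chi^2$ divergence of the uniform mixture of the $\PP_{f_j}$ from $\PP_g$ is therefore $(e^{\delta^2}-1)/\lfloor(n-1)/2\rfloor$, which tends to zero. Adding a tiny multiple of $x^2+y^2$ to $g$ gives $g'\in\F$ with $M(g')\le-\delta/2$, whose law is still at total variation distance $o(1)$ from the mixture. Under the mixture, $CI$ contains both $0$ and $M(g')$ with probability at least $1-2\alpha-o(1)$. Hence $\E_{f_j}L(CI)\ge c_\alpha\sqrt{\log n}$ for some $j$.

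\emph{The benchmark at $f_j$.} At $(2j\pm1,2)$ we have $l_j-l_i=2(j-i)(j-i\pm1)\ge0$ for all $i$. Thus $f_j=nl_j$ at the vertices of the triangle $\mathcal T=\conv\{(0,0),(2j-1,2),(2j+1,2)\}$, and also at its interior point $v_0=(j,1)$.

Let $u\in\F$ have grid values at Euclidean distance $r$ from those of $f_j$. The convex function $\psi=u-nl_j$ satisfies $\psi\le r$ on $\mathcal T$ and $\psi(v_0)\ge-r$. For $v=(x,y)\in D$ put $s=2+4|x-jy|+2y$. The triangle contains the parallelogram $\{(x',y'):|x'-jy'|\le1/4,\ |y'-1|\le1/2\}$, and hence the point $v'=v_0-(v-v_0)/s$. Since $(1+s)v_0=v+sv'$, convexity gives
\[
\psi(v)\ge-(1+2s)r\ge-\{5+4l_j(v)\}r .
\]
So $u\ge(n-4r)l_j-5r$ on $D$. Also $0\le l_j\le3n^3$ and $M(u)\le u(0,0)\le r$. Therefore
\[
|M(u)|\le5r+12n^3r\,\mathbf 1\{r>n/4\}\le5r+768r^4 .
\]
The bound \eqref{twopoint} holds in the regression model with this $r$. It gives
\[
\tilde L_{m,\alpha,n}(1;f_j)\le\sup_{r\ge0}\,(5r+768r^4)\,\Phi(z_\alpha-r)\le C_\alpha.\eqno\qed
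\]

\end{document}
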